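\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\s}{\sigma}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
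\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\title{Quadratic Chabauty for modular curves over number fields\\ and an Eisenstein descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dogra and Le Fourn proved that the quadratic Chabauty method over $\Q$ yields a finite set for the modular curves $X_0^+(N)$ and $X_{\ns}^+(N)$ of prime level and genus at least two. We prove the same finiteness for $X_{\ns}^+(N)$ over every abelian extension of $\Q$ or of an imaginary quadratic field, and for $X_0^+(N)$ over every quadratic field, in each case for all but finitely many primes $N$ and all $p\neq N$. Over an arbitrary number field, we show that the set attached to $X_{\ns}^+(N)$ is not Zariski dense, and we reduce its finiteness to the algebraic independence of $p$-adic abelian logarithms. For the nonsplit Cartan curves, nonvanishing of $L$-functions is replaced by a descent at a prime above $N$, which bounds the Mordell--Weil group of a large quotient of the Jacobian in terms of the group $K_5$ of the field.
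\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a curve of genus at least two over a number field $K$ of degree $d$, with a $K$-rational base point, and let $p$ be a prime of good reduction. Kim's method \cite{Kim09} gives a chain of sets
\[
X(K\otimes\Q_p)\supset X(K\otimes\Q_p)_1\supset X(K\otimes\Q_p)_2\supset\ldots\supset X(K).
\]
For $K=\Q$ and $p$ odd, Zehavi \cite{Zeh} has recently shown that they are finite in large enough depth. Computations, however, mostly take place in depth two, the setting of quadratic Chabauty \cite{BD,BDMTV}. Dogra and Le Fourn \cite[Theorem 1.1]{DLF} proved that $X(\Q_p)_2$ is finite when $X$ is $X_0^+(N)$ or $X_{\ns}^+(N)$, with $N\neq p$ prime, of genus at least two and with a rational point.

Much less is known over larger fields. Individual curves have been treated in \cite{BD,BBBM,BBHJM}. Dogra \cite{Dog} gave a general criterion in depth two, but it asks that there be no homomorphisms between the conjugates of the Jacobian, and this excludes every curve defined over $\Q$. Our main result extends the theorem of Dogra and Le Fourn to number fields.

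\begin{Theorem}\label{thm1}
Let $K$ be a number field of degree $d$. For all but finitely many primes $N$, the following statements hold for every prime $p\neq N$.
\begin{enumerate}
\item If $K$ is abelian over $\Q$ or over an imaginary quadratic field, and $X_{\ns}^+(N)(K)\neq\emptyset$, then $X_{\ns}^+(N)(K\otimes\Q_p)_2$ is finite.
\item If $K$ is quadratic, then $X_0^+(N)(K\otimes\Q_p)_2$ is finite.
\item If $K$ is arbitrary and $X_{\ns}^+(N)(K)\neq\emptyset$, then $X_{\ns}^+(N)(K\otimes\Q_p)_2$ is not Zariski dense in $X_{\ns}^+(N)^d_{\C_p}$. It is finite if the transcendence conjecture \textup{(T)} of \S\ref{subseclogs} holds.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem1}
\hspace*{\fill}
\begin{itemize}
\item The exceptional primes in parts 1 and 3 are explicit. Let $L$ be the Galois closure of $K$ and put $n=(N+1)/\gcd(3,N+1)$. It is enough that
\begin{equation}\label{eqadm}
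N\geq 13,\qquad N\nmid [L:\Q]\cdot\disc(L)\cdot\#K_4(\Ocal_L),\qquad \varphi(n)\geq 2d(d+1).
\end{equation}
As $K_4(\Z)=0$ \cite{Rog}, for $K=\Q$ this gives the nonsplit Cartan case of \cite{DLF} for all $N\geq 13$ other than $17$, with no analytic estimate and no computer calculation.

\item Part 1 is proved for every field $K$ with the following property, where $c$ is a complex conjugation:
\begin{equation}\label{condM}\tag{M}
\dim\rho^{c=1}\leq 1\ \text{ for each irreducible constituent $\rho$ of $\mathrm{Ind}_{G_K}^{G_\Q}\mathbf 1$.}
\end{equation}
This also covers complex cubic fields and totally imaginary quartic fields.

\item The point on $X_{\ns}^+(N)$ is only needed to define the Chabauty--Kim set. A rational one exists whenever $N$ is inert in an imaginary quadratic field of class number one.

\item One would like finiteness for both families over every number field, and we do not prove this. For $X_{\ns}^+(N)$ only (T) is missing: neither the Birch--Swinnerton-Dyer nor the Bloch--Kato conjecture is needed. For $X_0^+(N)$ we have no substitute for the descent below, and we do not go beyond quadratic fields.
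\end{itemize}
\end{Remark}

Two difficulties appear when $d>1$, and the proof has a step for each.
\begin{itemize}
\item The space $X(K\otimes\Q_p)$ has dimension $d$, so even many equations might have infinitely many common zeros. Proposition \ref{propcrit} below rules this out, provided that enough newforms satisfy an analogue of Leopoldt's conjecture over $K$.
\item One needs factors of the Jacobian whose rank over $K$ is small. For abelian $K$, the method of \cite{DLF} would require newforms for which $d$ twisted $L$-functions all vanish to minimal order. We do not know how to find them analytically when $d$ is large, and we use the following result instead.
\end{itemize}

\begin{Theorem}\label{thmdescent}
Let $N\geq 11$ be prime and $n=(N+1)/\gcd(3,N+1)$. The Jacobian $J_{\ns}^+(N)$ has a $\Q$-simple quotient $A_f$ of dimension at least $\varphi(n)/2$, with Hecke field $E_f$, which has the following property. Let $L/\Q$ be a finite Galois extension with group $G$, such that $N\nmid \#G\cdot\disc(L)\cdot\#K_4(\Ocal_L)$. Then there is an embedding of $E_f[G]$-modules
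\[
A_f(L)\otimes\Q\hookrightarrow E_f[G/\langle c\rangle].
\]
In particular, $\rk A_f(K)\leq (r_1(K)+r_2(K))\dim A_f$ for every subfield $K$ of $L$.
\end{Theorem}

The form $f$ is congruent, modulo a prime above $N$, to a twist of the Eisenstein series of weight $6$. Descent at Eisenstein primes is due to Mazur \cite{Maz}. The Eisenstein primes above $N$ in level $N^2$, and their use for descent, go back to Gross and Lubin \cite{GL}. We give a full proof because we need a Galois-equivariant statement over arbitrary fields.

For $X_0^+(N)$, a first moment computation of a standard kind gives the input we need.

\begin{Theorem}\label{thmanalytic}
Let $\chi$ be the character of a quadratic field. For every large enough prime $N$, there are at least five newforms $f\in S_2(\Gamma_0(N))^+$ such that $L(f,s)$ and $L(f\otimes\chi,s)$ both vanish to order at most one at $s=1$.
\end{Theorem}

\subsection{Logarithms of Mordell--Weil groups and quadratic Chabauty}

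Let $X$ be $X_0^+(N)$ or $X_{\ns}^+(N)$, with Jacobian $J$. A newform $f$ occurring in $J$ determines an idempotent $e_f$ of the Hecke algebra over $\Qb$ and a differential $\omega_f$ on $X_{\Qb}$. Write $\log_f:J(\C_p)\to\C_p$ for the integral of $\omega_f$, and $M_f(K)=e_f(J(K)\otimes\Qb)$. Consider the linear map
\[
\Log_f:M_f(K)\otimes_{\Qb}\C_p\longrightarrow\C_p^d,\qquad P\longmapsto(\log_f(\s P))_{\s:K\to\C_p}.
\]

\begin{Proposition}\label{propcrit}
Suppose that $X$ has genus at least two, $X(K)\neq\emptyset$ and $p\neq N$.
\begin{enumerate}
\item If $\Log_f$ is injective for more than $d^2$ newforms $f$, then $X(K\otimes\Q_p)_2$ is finite.
\item If $\Log_f$ is not surjective for at least $d$ newforms $f$, then $X(K\otimes\Q_p)_2$ is not Zariski dense in $X^d_{\C_p}$.
\end{enumerate}
\end{Proposition}

For $d=1$, part 1 asks for two newforms, as in \cite{DLF}, from which we take the idea of controlling Chow--Heegner points by the Gross--Zagier formula. The use of Ax--Schanuel arguments in Kim's method over number fields is due to Dogra and to Hast (see \cite{Dog}), and part 2 is essentially contained in \cite[\S2]{Dog}. The new ingredient in part 1 is a positivity argument which treats all subvarieties of $X^d$ at once, diagonals included.

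In section \ref{secequations} we write down equations for $X(K\otimes\Q_p)_2$, and in section \ref{secfinite} we deduce Proposition \ref{propcrit}. Theorem \ref{thmdescent} is proved in section \ref{secdescent} and Theorem \ref{thmanalytic} in section \ref{secanalytic}. Section \ref{secend} puts them together.

\subsection{Notation and conventions}

\begin{itemize}
\item $N$ and $p$ are distinct primes. We fix embeddings of $\Qb$ in $\C$ and in $\C_p$. The letter $\s$ runs through the $d$ embeddings of $K$ in $\C_p$, and a point $x\in X(K\otimes\Q_p)$ is viewed as $(x_\s)\in X(\C_p)^d$.
\item In sections \ref{secequations} and \ref{secfinite}, $X$ is $X_0^+(N)$ or $X_{\ns}^+(N)$, of genus $g\geq 2$, and $b\in X(K)$ is the base point.
\item Newforms have coefficients in $\Qb$, and conjugate newforms are counted separately. We write $E_f$ for the Hecke field and $A_f$ for the abelian variety of $f$.
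\item $\T\subset\End(J)\otimes\Q$ is the algebra generated by the Hecke operators of index prime to $N$, and $\T^0$ is its subspace of trace zero. Each $A_f$ occurs at most once in $J$ (by \cite{Che} in the Cartan case). Thus $\T$ is a product of totally real fields, and $e_fH^1_{\dR}(X_{\Qb})$ has dimension two.
\item We use the theorem of Gross--Zagier and Kolyvagin--Logachev in the following form: if $L(f,s)$ vanishes to order $r\leq1$ at $s=1$, then so do its conjugates, and $\rk A_f(\Q)=r\dim A_f$ (\cite{GZ,KL}, see also \cite[\S7]{DLF}).
\end{itemize}

\section{The quadratic Chabauty equations over a number field}\label{secequations}

\subsection{Reminders on Selmer varieties and heights}

Let $V=T_pJ\otimes\Q_p$. Let $U_2$ be the maximal $2$-step quotient of the $\Q_p$-unipotent fundamental group of $X_{\Qb}$ at $b$, and let $j_v:X(K_v)\to H^1(K_v,U_2)$ be the local Kummer maps. As in \cite{DLF}, we use the Selmer variety of \cite[Definition 2.2]{BD}, which avoids any assumption on Tate--Shafarevich groups.

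\begin{Definition}
The set $X(K\otimes\Q_p)_2$ consists of those $(x_v)_{v|p}$ for which there is a class $s\in H^1(K,U_2)$ such that $\loc_v s=j_v(x_v)$ for $v|p$, $\loc_v s\in j_v(X(K_v))$ for $v\nmid p$, and the image $P$ of $s$ in $H^1(K,V)$ lies in $J(K)\otimes\Q_p$.
\end{Definition}

Fix a $\T$-stable splitting of the Hodge filtration of $H^1_{\dR}(X_{\Q_p})$. Together with the cyclotomic id\`ele class character, it defines a $p$-adic height pairing $h_\Q$ on $J(\Q)$. By base change it defines a pairing $h$ on $J(K)$ \cite{Nek}. These satisfy
\begin{equation}\label{eqheight}
h(TP,Q)=h(P,TQ)\quad(T\in\T),\qquad h(P,Q)=h_\Q(\Tr_{K/\Q}P,Q)\quad(Q\in J(\Q)).
\end{equation}

An element $Z\in\T$ is fixed by the Rosati involution, so it has a class $\cl(Z)\in\bigwedge^2H^1_{\dR}(X)$. After extending scalars, $\cl(e_f)$ spans $\bigwedge^2e_fH^1_{\dR}(X_{\Qb})$. If $Z\in\T^0$ is induced by a symmetric correspondence $\widetilde Z$, its Chow--Heegner point is
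\[
D_Z(b)=\Delta^*\widetilde Z-2\widetilde Z(b)\in J(K)\otimes\Q,
\]
where $\Delta$ is the diagonal embedding.

The next lemma is the usual construction of quadratic Chabauty.

\begin{Lemma}\label{lemstandard}
Every point of $X(K\otimes\Q_p)$ has a closed polydisc neighbourhood $B=\prod B_\s$ in $X^d_{\C_p}$ carrying the following data, linear in $Z\in\T^0\otimes\C_p$:
\begin{itemize}
\item differentials of the second kind $\omega_1,\ldots,\omega_{2g}$, which include the $\omega_f$ and give a basis of $H^1_{\dR}(X_{\C_p})$, and rational differentials $\eta_{Z,\s}$, all regular on the discs;
\item analytic functions $I_{i,\s}$ and $\Phi_{Z,\s}$ on $B_\s$ such that
\begin{equation}\label{eqODE}
\dd I_{i,\s}=\omega_i,\qquad \dd\Phi_{Z,\s}=\sum_{i,j}Z_{ij}I_{i,\s}\,\omega_j+\eta_{Z,\s},
\end{equation}
where $\sum Z_{ij}[\omega_i]\wedge[\omega_j]$ is a fixed nonzero multiple of $\cl(Z)$;
\item a polynomial $R_Z$ in the $I_{i,\s}$ whose coefficients are rational functions on $X^d$ regular on $B$.
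\end{itemize}
For every $x\in B\cap X(K\otimes\Q_p)_2$ there are $P\in J(K)\otimes\Q_p$ and a linear form $\kappa$, taken from a finite set, such that for all $f$, $\s$ and $Z$,
\begin{align}
\log_f(x_\s-\s b)&=\log_f(\s P),\label{eqdepth1}\\
\sum_\s\Phi_{Z,\s}(x_\s)+R_Z(x)&=h\bigl(P,\,c_1ZP+c_2D_Z(b)\bigr)+\kappa(Z).\label{eqdepth2}
\end{align}
The constants $c_1,c_2$ depend only on normalisations.
\end{Lemma}

\begin{proof}
Let $s$ and $P$ be as in the definition. Equation \eqref{eqdepth1} follows from the equality of $\loc_v s$ and $j_v(x_v)$ in $H^1(K_v,V)$.

For \eqref{eqdepth2} we may take $Z$ in a basis of $\T^0$ and extend linearly. In \cite[\S5]{BD} one attaches to $Z$ a mixed extension $A_Z(b)$, with graded pieces $\Q_p,V,\Q_p(1)$, on which $U_2$ acts. By loc.\ cit.\ and \cite[Theorem 6.3]{BD}, its twist by $s$ has extension classes $P$ and $c_1ZP+c_2D_Z(b)$. The height pairing of these classes is the sum of the local heights of the twist \cite{Nek}. For $v\nmid p$ the set $j_v(X(K_v))$ is finite, and it is trivial at places of good reduction \cite{KT}. These places therefore contribute a term $-\kappa(Z)$, with finitely many possibilities for $\kappa$.

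For $v|p$, the de Rham module of the twist is the fibre at $x_v$ of a unipotent connection on $X$. The local height is the trace from $K_v$ to $\Q_p$ of an expression in the unipotent matrix comparing the Frobenius and Hodge splittings of its weight filtration. This expression is the corner entry plus a bilinear form in the other two blocks. In an algebraic trivialisation near $x_v$, the Hodge splitting is given by rational functions. The Frobenius splitting has first column a horizontal section, that is, a solution $(1,I_i,\Phi_Z)$ of \eqref{eqODE}, and its other entries are affine in the $I_i$ (see \cite[\S\S3--5]{BDMTV}). Summing over $v|p$ and writing each trace as a sum over embeddings gives the left-hand side of \eqref{eqdepth2}.

The papers \cite{BD,BDMTV} work with $K_v=\Q_p$, but this plays no role here. Nekov\'a\v r's theory is set over any number field, and the comparison theorem for path torsors holds over any finite extension of $\Q_p$ \cite{AIK}.
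\end{proof}

Our aim is to eliminate $P$ from these equations.

\subsection{Linear independence of logarithms}\label{subseclogs}

We use the $p$-adic analytic subgroup theorem \cite[Theorem 2.2]{FP}: if the logarithm of an algebraic point of an abelian variety lies in a proper subspace of the Lie algebra defined over $\Qb$, then the point lies in a proper algebraic subgroup. Similar applications can be found in \cite[\S4.1]{DLF} and \cite{BSW}.

\begin{Lemma}\label{lemtransc}
Let $L\subset\Qb$ be a finite Galois extension of $\Q$ unramified at $N$. Then the $\Qb$-linear map $\log_f:M_f(L)\to\C_p$ is injective.
\end{Lemma}

\begin{proof}
As $A_f$ has good reduction outside $N$, the Galois action on its endomorphisms is unramified outside $N$. The action on $\End_L(A_f)$ is then unramified everywhere, hence trivial. So $\End_L(A_f)\otimes\Q=E_f$, and $A_f$ is simple over $L$.

Let $P_1,\ldots,P_r\in A_f(L)$ be an $E_f$-basis of $A_f(L)\otimes\Q$. They give a $\Qb$-basis of $M_f(L)$. The Zariski closure of the group generated by $(P_1,\ldots,P_r)$ in $A_f^r$ is defined over $L$. If it were proper, it would be killed by a nonzero $L$-homomorphism $A_f^r\to A_f$, and this would be an $E_f$-linear relation between the $P_i$. So it is all of $A_f^r$, and the subgroup theorem excludes any $\Qb$-linear relation between the $\log_f(P_i)$.
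\end{proof}

The conjecture used in Theorem \ref{thm1} is the expected strengthening of this lemma, an abelian analogue of the algebraic independence of $p$-adic logarithms of algebraic numbers:
\begin{quote}
(T)\quad For $L$ as in Lemma \ref{lemtransc}, the values of $\log_f$ on a basis of $M_f(L)$ are algebraically independent over $\Qb$.
\end{quote}

Part 1 of the following corollary is the argument of Ax and Brumer for Leopoldt's conjecture over abelian fields.

\begin{Corollary}\label{corinj}
Suppose that the Galois closure $L$ of $K$ is unramified at $N$, and let $G=\Gal(L/\Q)$. Then $\Log_f$ is injective in each of the following cases.
\begin{enumerate}
\item Every irreducible constituent of $\mathrm{Ind}_{G_K}^{G_\Q}\mathbf 1$ occurs at most once in $M_f(L)$.
\item $M_f(L)$ embeds in $\Qb[G]$ and \textup{(T)} holds.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\mathcal K$ be the kernel of $P\mapsto(\log_f(\tau P))_{\tau\in G}$ on $M_f(L)\otimes\C_p$. It is a subrepresentation, and its intersection with $M_f(K)\otimes\C_p$ is the kernel of $\Log_f$.

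In case 1, Frobenius reciprocity shows that $M_f(K)$ lies in a sum of isotypic components of $M_f(L)$, each of which is irreducible. If $\mathcal K$ met this sum after extension of scalars, it would contain one of the components. It would then contain a nonzero vector of $M_f(L)$, contradicting Lemma \ref{lemtransc}.

In case 2, there is a linear form on $M_f(L)$ whose $G$-translates span the dual space. This property is a Zariski open condition on the form, defined over $\Qb$. By (T) the form $\log_f$ is a generic point of the dual space, so it has the property and $\mathcal K=0$.
\end{proof}

\subsection{Chow--Heegner points and elimination of the global point}

Let $e_0\in\T$ be the sum of the $e_f$ for which $L(f,s)$ vanishes to order at most one at $s=1$. Let $\xi$ be the average of the cusps of $X$, a rational $\Q$-divisor of degree one. The following lemma is a variant of \cite[\S4]{DLF}.

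\begin{Lemma}\label{lemCH}
For $Z\in\T^0$, the point $\delta_Z=D_Z(b)+2Z(b-\xi)$ lies in $e_0(J(\Q)\otimes\Q)$.
\end{Lemma}

\begin{proof}
Take $\widetilde Z$ to be a $\Q$-linear combination of the correspondences $C_m$ given by cyclic isogenies of degree $m$ prime to $N$. Then $\delta_Z=\Delta^*\widetilde Z-2\widetilde Z(\xi)$, and $\widetilde Z(\xi)$ is supported on cusps. For $m>1$, a noncuspidal point of $\Delta^*C_m$ comes from an elliptic curve with a nontrivial cyclic self-isogeny, so it is a CM point. For $m=1$, the class $\Delta^*C_1$ is anticanonical. By the Riemann--Hurwitz formula (for the $j$-map, and for $X_0(N)\to X_0^+(N)$), it is also represented by cusps and CM points. So $\delta_Z$ is represented by a Galois-stable $\Q$-divisor of degree zero supported on cusps and CM points.

By the Manin--Drinfeld theorem, $\delta_Z$ is thus a combination of points $\sum_{y'}(y'-\xi)$, where $y'$ runs through the $G_F$-orbit of a point with CM by some order in an imaginary quadratic field $F$. The Gross--Zagier formula of \cite[Theorem 1.2]{YZZ} has no restriction on $F$ or on the order. It shows that such a point has torsion image in $A_f$ unless $L(f,s)L(f\otimes\chi_F,s)$ has nonzero derivative at $s=1$. In the latter case $L(f,s)$ vanishes to order at most one.
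\end{proof}

\begin{Proposition}\label{propelim}
Let $\mathcal F$ be a set of newforms for which $\Log_f$ is injective, and let $\mathcal Z$ be the space of trace zero $\C_p$-linear combinations of the $e_f$, $f\in\mathcal F$. For each $Z\in\mathcal Z$ there is a polynomial $Q_Z$ over $\C_p$ such that every $x\in B\cap X(K\otimes\Q_p)_2$ satisfies, for one of finitely many $\kappa$,
\begin{equation}\label{eqfinal}
\sum_\s\Phi_{Z,\s}(x_\s)+R_Z(x)=Q_Z\bigl((I_{i,\s}(x_\s))_{i,\s}\bigr)+\kappa(Z)\qquad\text{for all }Z\in\mathcal Z.
\end{equation}
\end{Proposition}

\begin{proof}
Put $e=\sum_{f\in\mathcal F}e_f$. By \eqref{eqheight} and Lemma \ref{lemCH}, the height in \eqref{eqdepth2} equals
\[
h\bigl(eP,\;c_1Z(eP)-2c_2Z(b-\xi)\bigr)+c_2\,h_\Q(e_0\Tr_{K/\Q}P,\;\delta_Z).
\]
By hypothesis, $eP$ is a linear function of the numbers $\log_f(\s P)$. If $f'$ occurs in $e_0$, then $M_{f'}(\Q)$ has dimension at most one. By Lemma \ref{lemtransc}, $e_{f'}\Tr_{K/\Q}P$ is then a linear function of $\sum_\s\log_{f'}(\s P)$. So the height is a polynomial in the logarithms of the $\s P$. By \eqref{eqdepth1}, each of these logarithms is one of the $I_{i,\s}(x_\s)$ plus a constant.
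\end{proof}

\section{Proof of the finiteness criterion}\label{secfinite}

Let $B$ be as in Lemma \ref{lemstandard}, and let $W\subset B$ be an irreducible closed analytic subset of positive dimension. Let $Y$ be a resolution of singularities of the Zariski closure of $W$ in $X^d_{\C_p}$, with projections $x_\s:Y\to X$ and function field $F$. Let $E$ be the field generated over $F$ by the restrictions to $W$ of the $I_{i,\s}$. Let $H\subset H^1_{\dR}(Y)$ be the span of the classes of the forms $\omega_{i,\s}=x_\s^*\omega_i$. For $Z\in\T\otimes\C_p$ put
\[
Z_Y=\sum_\s x_\s^*\cl(Z)\in{\textstyle\bigwedge^2}H.
\]
The following statement of Ax--Schanuel type is close to those of \cite{Dog}. We prove it by the method of Ax \cite{Ax}.

\begin{Lemma}\label{lemAx}
Let $\mathcal Z\subset\T^0\otimes\C_p$ be a subspace such that $\sum_\s\Phi_{Z,\s}|_W\in E$ for all $Z\in\mathcal Z$. Then
\[
\dim H+\dim\{Z_Y:Z\in\mathcal Z\}<\trdeg_{\C_p}E\leq\dim H+d.
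\]
\end{Lemma}

\begin{proof}
Expanding at a smooth point of $W$, we embed the functions on $W$ in the fraction field $\Mcal$ of some $\C_p[[t_1,\ldots,t_k]]$. Below, $\partial$ runs through the derivations $\partial/\partial t_l$, whose common field of constants is $\C_p$. From now on $\dd$ denotes the differential of the algebraic de Rham complex $\Omega^\bullet_{\Mcal/\C_p}$ of the abstract field $\Mcal$.

Call a $1$-form $\gamma$ \emph{flat} if the contractions $\iota_\partial\gamma$ and $\iota_\partial\dd\gamma$ vanish for all $\partial$. The Lie derivatives of a flat form are zero. Applying them to a shortest linear relation, we see that flat forms which are independent over $\C_p$ are independent over $\Mcal$. The space $\Mcal\cdot\dd E$ has dimension $\trdeg E$ over $\Mcal$, and some $\iota_\partial$ is nonzero on it, because $\dim W>0$. Hence the flat forms in $\Mcal\cdot\dd E$ form a $\C_p$-vector space of dimension less than $\trdeg E$.

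By \eqref{eqODE}, the closed forms $\alpha_{i,\s}=\dd I_{i,\s}-\omega_{i,\s}$ are flat. Let $a_{i,\s}$ be constants. If $\sum a_{i,\s}\omega_{i,\s}=\dd r$ with $r\in F$, then $\sum a_{i,\s}I_{i,\s}-r$ is constant, and so $\sum a_{i,\s}\alpha_{i,\s}=0$. This also shows that $E$ is generated over $F$ by $\dim H$ elements, which is the second inequality. Conversely, suppose that $\sum a_{i,\s}\alpha_{i,\s}=0$, and put $u=\sum a_{i,\s}I_{i,\s}$. Then $\dd u\in\Mcal\cdot\dd F$, so $u$ is algebraic over $F$. Taking the trace shows that $\sum a_{i,\s}\omega_{i,\s}$ is exact in $F$. Therefore $[\omega_{i,\s}]\mapsto\alpha_{i,\s}$ defines an injective linear map $\alpha$ from $H$ to the closed flat forms. It sends a basis to forms independent over $\Mcal$, so $\bigwedge^2\alpha$ is injective as well.

For $Z\in\mathcal Z$, consider the element of $\Mcal\cdot\dd E$ given by
\[
\beta_Z=\sum_\s\Bigl(\dd\Phi_{Z,\s}-x_\s^*\eta_{Z,\s}-\sum_{i,j}Z_{ij}\bigl(I_{i,\s}\,\omega_{j,\s}+I_{j,\s}\,\alpha_{i,\s}\bigr)\Bigr).
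\]
We have $\iota_\partial\beta_Z=0$ by \eqref{eqODE}. Since $X$ is a curve, $x_\s^*\eta_{Z,\s}$ is closed and $\omega_{i,\s}\wedge\omega_{j,\s}=0$. Substituting $\dd I_{i,\s}=\omega_{i,\s}+\alpha_{i,\s}$, we get
\[
\dd\beta_Z=\sum_\s\sum_{i,j}Z_{ij}\,\alpha_{i,\s}\wedge\alpha_{j,\s}.
\]
So $\beta_Z$ is flat, and $\dd\beta_Z$ is a fixed nonzero multiple of $(\bigwedge^2\alpha)(Z_Y)$. The forms in $\alpha(H)$ and the $\beta_Z$ thus span a space of flat forms of dimension at least $\dim H+\dim\{Z_Y\}$. This is the first inequality.
\end{proof}

\begin{Lemma}\label{lempos}
For any set $\mathcal F$ of newforms occurring in $J$, the classes $(e_f)_Y$, $f\in\mathcal F$, span a space of dimension at least $\#\mathcal F/d$.
\end{Lemma}

\begin{proof}
Choose an abstract isomorphism $\C_p\simeq\C$. Hecke eigenvalues are totally real, so $e_fH^1(X(\C),\C)$ is spanned by $\omega_f$ and $\overline{\omega_f}$. Hence $(e_f)_Y$ is a nonzero multiple of
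\[
\sum_\s x_\s^*\omega_f\otimes\overline{x_\s^*\omega_f}\in H^{1,0}(Y)\otimes H^{0,1}(Y)\subset{\textstyle\bigwedge^2}H^1(Y(\C),\C).
\]
This is a sum of positive semidefinite Hermitian tensors. Seen as a map $H^{0,1}(Y)^*\to H^{1,0}(Y)$, its image is therefore the whole span $S_f$ of the forms $x_\s^*\omega_f$, and $\dim S_f\leq d$. If the $(e_f)_Y$ are all combinations of $r$ of them, it follows that $\sum_fS_f$ has dimension at most $rd$. On the other hand some $x_\s$ is nonconstant, and for this $\s$ the forms $x_\s^*\omega_f$ are linearly independent. So $rd\geq\#\mathcal F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcrit}]
As $X(K\otimes\Q_p)$ is compact, it is enough to work in one polydisc $B$. A closed analytic subset of $B$ has finitely many irreducible components.

For part 1, take $\mathcal F$ and $\mathcal Z$ as in Proposition \ref{propelim}, with $\#\mathcal F>d^2$. Fix $\kappa$, and suppose that the set defined by \eqref{eqfinal} has a component $W$ of positive dimension. Then Lemma \ref{lemAx} applies, and gives $\dim\{Z_Y:Z\in\mathcal Z\}<d$. By Lemma \ref{lempos} the $(e_f)_Y$ span a space of dimension at least $d+1$. The trace condition lowers this by at most one, which is a contradiction.

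For part 2, each $f$ with $\Log_f$ not surjective gives, by \eqref{eqdepth1}, a nontrivial equation $\sum_\s a_{f,\s}\log_f(x_\s-\s b)=0$. We obtain $d$ independent affine relations between the $I_{i,\s}$. Suppose that a component $W$ of their zero set is Zariski dense. Then we may take $Y=X^d$, so that $\dim H=2gd$, whereas $\trdeg E\leq d+(2gd-d)$. This contradicts Lemma \ref{lemAx} with $\mathcal Z=0$.
\end{proof}

\section{\texorpdfstring{Proof of the rank bound for $X_{\ns}^+(N)$}{Proof of the rank bound for Xns+(N)}}\label{secdescent}

In this section we prove Theorem \ref{thmdescent}. Throughout, $N\geq11$, and $\varepsilon$ is the cyclotomic character modulo $N$.

\subsection{Construction of the quotient}

\begin{Lemma}\label{lemform}
There is a newform $f$ occurring in $J_{\ns}^+(N)$, and a prime $\gn$ of $E_f$ above $N$, such that:
\begin{enumerate}
\item $a_\ell(f)\equiv\ell^3+\ell^{-2}\pmod\gn$ for all primes $\ell\neq N$;
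\item $A_f$ acquires good reduction over any extension of $\Q_N$ of ramification index $N+1$;
\item $[E_f:\Q]\geq\varphi(n)/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\theta:\F_{N^2}^\times\to\Qb_N^\times$ send $y$ to the Teichm\"uller lift of $y^{3(N-1)}$. It has order $n$ and is trivial on $\F_N^\times$. Let $\Theta$ be the corresponding cuspidal representation of $\GL_2(\F_N)$, which is self-dual with trivial central character. Its character equals $N-1$ on scalars, $0$ on regular split elements, and $-\theta(y)-\theta(y)^{-1}$ on elements with an eigenvalue $y\notin\F_N$.

The average of this character over the Cartan subgroup $\F_{N^2}^\times$ is $1$. The other coset of the normaliser consists of the maps $z\mapsto az^N$, with square the scalar $a^{N+1}$. Half of them are split. The others have an eigenvalue with $y^{N-1}=-1$, so that $\theta(y)=-1$ and the character equals $2$. The average over this coset is again $1$. So $\Theta$ has a nonzero vector fixed by the normaliser $C_{\ns}^+(N)$.

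Let $\Lambda$ be a stable lattice in $\Theta$, over a finite extension of $\Z_N$ with residue field $k$. By \cite[Lemma 3.1.1]{CDT}, the Jordan--H\"older factors of $\Lambda\otimes k$ are
\[
S=\Sym^4k^2\otimes{\det}^{-2}\qquad\text{and}\qquad\Sym^{N-7}k^2\otimes{\det}^3.
\]
Let $\Gamma=\SL_2(\Z)$. Neither factor has $\Gamma$-invariants, and $H^2(\Gamma,-)$ vanishes on $\Z[1/6]$-modules. So $H^1(\Gamma,\Lambda)$ is torsion-free, and its reduction has $H^1(\Gamma,S)$ as a Hecke subquotient. For the same reasons, $H^1(\Gamma,\Sym^4\F_N^2)$ is the reduction of the torsion-free module $H^1(\Gamma,\Sym^4\Z_N^2)$. By the Eichler--Shimura isomorphism the latter has rank one, with the eigenvalues $1+\ell^5$ of the Eisenstein series of weight $6$. Hence $T_\ell$ acts on $H^1(\Gamma,S)\neq0$ by $\ell^{-2}(1+\ell^5)$. By \cite[Lemme 6.11]{DS}, this system of eigenvalues lifts to $H^1(\Gamma,\Theta)$.

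As $\Theta$ has no coinvariants under the unipotent subgroup, $H^1(\Gamma,\Theta)$ is entirely parabolic. So the lift comes from a cuspidal automorphic representation $\pi$ of weight two, with trivial central character and unramified outside $N$, such that $\pi_N$ contains $\Theta$. Let $f$ be its newform. It satisfies part 1, and it occurs in $J_{\ns}^+(N)$ because $\Theta$ has a vector fixed by $C_{\ns}^+(N)$.

Finally, $\pi_N$ is supercuspidal of depth zero and of type $\theta$. By local-global compatibility \cite{Car}, inertia at $N$ acts on the $\ell$-adic representations of $f$, for $\ell\neq N$, through $\theta\oplus\theta^{-1}$. This action is tame of order $n\mid N+1$, which gives part 2. Its traces lie in $E_f$, so $E_f$ contains the real subfield of $\Q(\mu_n)$, which gives part 3.
\end{proof}

For example, when $N=13$ the Hecke field is cubic, and $a_2(f)$ is a root of $t^3+2t^2-t-1$. This polynomial does vanish at $2^3+2^{-2}=5$ in $\F_{13}$.

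Replace $A_f$ by an isogenous variety $A$ on which the maximal order $\Ocal$ of $E_f$ acts. Put $\F=\Ocal/\gn$ and $\overline T=A[N]\otimes_\Ocal\F\simeq A[\gn]$. By Lemma \ref{lemform}, the semisimplification of $\overline T$ is $\F(3)\oplus\F(-2)$. If $\F(3)$ is not a subrepresentation, we replace $A$ by its quotient by $\F(-2)$. We may thus assume that there is an exact sequence of $G_\Q$-modules
\begin{equation}\label{eqexact}
0\longrightarrow\F(3)\longrightarrow\overline T\longrightarrow\F(-2)\longrightarrow0.
\end{equation}

\subsection{\texorpdfstring{The local condition at $N$}{The local condition at N}}

\begin{Lemma}\label{lemlocal}
Let $F_0$ be a finite unramified extension of $\Q_N$, and let $\phi:A[N]\to\F_N(-2)$ be a $G_{F_0}$-equivariant surjection. Then the composite
\[
A(F_0)\longrightarrow H^1(F_0,A[N])\overset{\phi}{\longrightarrow}H^1(F_0,\F_N(-2))
\]
is zero.
\end{Lemma}

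\begin{proof}
We compare two discriminants, using the valuation $v$ with $v(N)=1$.

Let $F=F_0(N^{1/(N+1)})$, and let $\mathcal A$ be the abelian scheme over $\Ocal_F$ extending $A$. The quotient of $\mathcal A[N]$ by the closure of $\ker\phi$ is a finite flat group scheme $\mathcal G$ of order $N$. By \cite{TO}, $\mathcal G=\Spec\Ocal_F[t]/(t^N-at)$, where $v(a)=r/(N+1)$ for an integer $0\leq r\leq N+1$. Inertia acts on its points by $\psi^r$, where $\psi$ is the fundamental character of level one of $F$. On inertia we have $\varepsilon=\psi^{N+1}=\psi^2$. Hence $r\equiv-4\pmod{N-1}$, and since $N>7$ this forces $r=N-5$. The discriminant of $\mathcal G$ is $(a^N)$, so its valuation is less than $N-5$.

Let $z\in H^1(F_0,\F_N(-2))$ be the image of a point of $A(F_0)\subset\mathcal A(\Ocal_F)$. Pushing out the fibre of multiplication by $N$ over this point, we see that $z|_F$ extends to a $\mathcal G$-torsor $\mathcal T$ over $\Ocal_F$. A torsor has the same discriminant as its group. So the discriminant of $\mathcal T$ has valuation less than $N-5$.

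Suppose that $z\neq0$, and put $F_1=F_0(\mu_N)$. By Kummer theory, $z$ corresponds to a nontrivial class $u$ in the $\varepsilon^3$-eigenspace of $F_1^\times/(F_1^\times)^N$. The group $\Gal(F_1/F_0)$ acts trivially on the value group, and by $\varepsilon^i$ on the step $U^i/U^{i+1}$ of the unit filtration. As $U^{N+1}$ consists of $N$-th powers, only $i=3$ contributes. So we may take $u$ with $v(u-1)=3/(N-1)$.

The field $F'=F(\mu_N)$ has degree prime to $N$ over $F_0$, so the generic fibre of $\mathcal T_{\Ocal_{F'}}$ is the spectrum of the field $F'(u^{1/N})$. Let $e$ be the absolute ramification index of $F'$. In $F'$, the unit $u$ has level $3e/(N-1)$, which is prime to $N$. The Kummer extension therefore has ramification break
\[
\frac{eN}{N-1}-\frac{3e}{N-1}=\frac{e(N-3)}{N-1}.
\]
Its discriminant has valuation
\[
\frac{N-1}{e}\left(\frac{e(N-3)}{N-1}+1\right)>N-3.
\]
But the ring of $\mathcal T_{\Ocal_{F'}}$ is an order in this field, and its discriminant has valuation less than $N-5$. This is impossible.
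\end{proof}

\subsection{The global descent}

Let $L$ be as in Theorem \ref{thmdescent}, and let $G_{L,N}$ be the Galois group of the maximal extension of $L$ unramified outside $N$ and infinity. It has cohomological dimension at most two at $N$. We use two classical results.
\begin{itemize}
\item (Soul\'e \cite{Sou}, Dwyer--Friedlander \cite{DF}) For $i=1,2$ there are $G$-equivariant surjections $K_{6-i}(\Ocal_L)\otimes\Z_N\to H^i(G_{L,N},\Z_N(3))$.
\item (Quillen, Borel \cite{Bor}) The group $K_4(\Ocal_L)$ is finite. The group $K_5(\Ocal_L)$ is finitely generated, and $K_5(\Ocal_L)\otimes\mathbb R\simeq\mathbb R[G/\langle c\rangle]$ as $G$-modules.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmdescent}]
Since $N\nmid\#K_4(\Ocal_L)$, we have $H^2(G_{L,N},\Z_N(3))=0$. Hence
\[
H^2(G_{L,N},\F_N(3))=0,\qquad H^1(G_{L,N},\F(3))=H^1(G_{L,N},\Z_N(3))\otimes\F.
\]
As $L$ is unramified at $N$, we have $H^0(L,\F_N(3))=0$, so $H^1(G_{L,N},\Z_N(3))$ is torsion-free. It is thus a lattice in a quotient of $\Q_N[G/\langle c\rangle]$. Since $N\nmid\#G$, it follows that $H^1(G_{L,N},\F(3))$ embeds in $\F[G/\langle c\rangle]$.

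The variety $A$ has good reduction outside $N$, so Kummer theory gives a $G$-equivariant injection
\[
A(L)\otimes_\Ocal\F\hookrightarrow H^1(G_{L,N},\overline T).
\]
Consider the image of one of these classes in $H^1(G_{L,N},\F(-2))$ under \eqref{eqexact}. The module $\F(-2)$ is a sum of copies of $\F_N(-2)$. By Lemma \ref{lemlocal}, the image is locally trivial at every place above $N$. By Poitou--Tate duality, the group of locally trivial classes in $H^1(G_{L,N},\F_N(-2))$ is dual to a subgroup of $H^2(G_{L,N},\F_N(3))=0$. So the image is zero.

Therefore $A(L)\otimes_\Ocal\F$ is a subquotient of $H^1(G_{L,N},\F(3))$, and hence of $\F[G/\langle c\rangle]$. The same holds for the reduction of the torsion-free quotient of $A(L)\otimes_\Ocal\Ocal_\gn$. Because $N\nmid\#G$, reduction preserves the multiplicities of irreducible representations. So each absolutely irreducible representation of $G$ occurs in the $E_f[G]$-module $A(L)\otimes\Q$ at most as often as in $E_f[G/\langle c\rangle]$. This gives the embedding.

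The invariants of $E_f[G/\langle c\rangle]$ under $\Gal(L/K)$ have dimension $r_1(K)+r_2(K)$, which gives the rank bound. The bound on $\dim A_f$ is part 3 of Lemma \ref{lemform}.
\end{proof}

\section{\texorpdfstring{Proof of the nonvanishing result for $X_0^+(N)$}{Proof of the nonvanishing result for X0+(N)}}\label{secanalytic}

We now prove Theorem \ref{thmanalytic}. Let $D$ be the conductor of $\chi$, and assume $N\nmid 2D$. Implied constants may depend on $\chi$. Sums over $f$ run through the newforms of $S_2(\Gamma_0(N))^+$, and $\lambda_f(m)=a_m(f)/\sqrt m$. In this section $n$ is a summation index.

We use Petersson's formula for the plus space, as stated in \cite[\S5.1]{DLF}. Together with Weil's bound and $|J_1(x)|\leq|x|/2$, it gives weights $w_f>0$ such that
\begin{equation}\label{eqPet}
\sum_fw_f\lambda_f(m)\lambda_f(n)=\delta_{mn}+O\bigl(m\sqrt n/N\bigr)\qquad(m,n\geq1).
\end{equation}

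The root numbers of $f$ and $f\otimes\chi$ are $-1$ and $-\chi(-N)$. Put $k=2$ if $\chi(-N)=1$, and $k=1$ otherwise. With $Q=ND/4\pi^2$, the function
\[
\Lambda_f(s)=Q^s\,\Gamma(1+s)^2L(f,1+s)L(f\otimes\chi,1+s)
\]
satisfies $\Lambda_f(-s)=(-1)^k\Lambda_f(s)$ and vanishes to order at least $k$ at $0$. Set
\[
\ell(f)=\frac{\Lambda_f^{(k)}(0)}{2\cdot k!}=\frac1{2\pi i}\int_{(2)}\Lambda_f(s)\frac{\dd s}{s^{k+1}}.
\]
It is enough to find five forms with $\ell(f)\neq0$.

Let $r(n)=\sum_{a|n}\chi(a)$. Then $r(n)\geq0$ and $\sum_{n\leq x}r(n)\ll x$. The Hecke relations give
\begin{equation}\label{eqHecke}
L(f,1+s)L(f\otimes\chi,1+s)=L^{(N)}(\chi,1+2s)\sum_{n\geq1}\frac{\lambda_f(n)r(n)}{n^{1/2+s}},
\end{equation}
where $L^{(N)}$ has its Euler factor at $N$ removed. Hence
\[
\ell(f)=\sum_{n\geq1}\frac{\lambda_f(n)r(n)}{\sqrt n}\,W\!\left(\frac nQ\right),\qquad W(y)=\frac1{2\pi i}\int_{(2)}\Gamma(1+s)^2L^{(N)}(\chi,1+2s)\,y^{-s}\frac{\dd s}{s^{k+1}}.
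\]
Integrating on the lines of real part $1/2$ and $2$ gives $W(y)\ll\min(y^{-1/2},y^{-2})$. So $\sum_nr(n)|W(n/Q)|\ll Q\ll N$. Moving the line to real part $-1/4$ gives, for fixed $m$,
\[
W(m/Q)=L(\chi,1)\frac{(\log N)^k}{k!}+O_m\bigl((\log N)^{k-1}\bigr).
\]
The error term of \eqref{eqPet} thus contributes $O_m(1)$ to the first moment, and as $N\to\infty$,
\begin{equation}\label{eqmoment}
\frac{k!}{L(\chi,1)(\log N)^k}\sum_fw_f\,\ell(f)\lambda_f(m)\longrightarrow\frac{r(m)}{\sqrt m}.
\end{equation}

Write $\lambda_f(2^j)=U_j(\lambda_f(2))$, where the Chebyshev polynomials $U_j$ are orthonormal for the Sato--Tate measure on $[-2,2]$. Let $\mu$ be the product of this measure with the function
\[
\sum_{j\geq0}\frac{r(2^j)}{2^{j/2}}U_j(t)=\frac{1-\chi(2)/2}{\bigl(1-t/\sqrt2+1/2\bigr)\bigl(1-\chi(2)t/\sqrt2+\chi(2)^2/2\bigr)}.
\]
This identity is the Euler factor at $2$ of \eqref{eqHecke}, and the function is positive on $[-2,2]$. By \eqref{eqmoment}, after the same normalisation, the matrix
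\[
\Bigl(\sum_fw_f\,\ell(f)\lambda_f(2)^{i+j}\Bigr)_{0\leq i,j\leq4}
\]
tends to the positive definite matrix $(\int t^{i+j}\dd\mu)_{0\leq i,j\leq 4}$. So it has rank five for large $N$. It is a sum of matrices of rank one indexed by the forms with $\ell(f)\neq0$, so there are at least five such forms.\qed

\section{Proof of the main theorem}\label{secend}

We first treat $X=X_{\ns}^+(N)$. Let $L$ be the Galois closure of $K$ and $G$ its Galois group. Suppose that $N$ satisfies \eqref{eqadm}, which excludes only finitely many primes. The newform of Theorem \ref{thmdescent} then has at least $d^2+d$ conjugates. For each conjugate $f$ we have an embedding
\begin{equation}\label{eqembed}
M_f(L)\hookrightarrow\Qb[G/\langle c\rangle]\subset\Qb[G].
\end{equation}

An irreducible representation $\rho$ occurs $\dim\rho^{c=1}$ times in $\Qb[G/\langle c\rangle]$. If $K$ satisfies \eqref{condM}, part 1 of Corollary \ref{corinj} therefore shows that $\Log_f$ is injective for all these $f$. By Proposition \ref{propcrit}, $X(K\otimes\Q_p)_2$ is finite.

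Condition \eqref{condM} is clear when $K/\Q$ is abelian. If $K$ is abelian over an imaginary quadratic field, then so is $L$. Every irreducible $\rho$ then has dimension one, or is induced from a character of that field. In the second case $c$ has eigenvalues $1$ and $-1$, so \eqref{condM} holds. This proves part 1 of Theorem \ref{thm1}. Condition \eqref{condM} also holds when $r_1(K)+r_2(K)\leq2$, as claimed in Remark \ref{rem1}. Indeed, $r_1(K)+r_2(K)$ is the dimension of the $c$-invariants of $\mathrm{Ind}_{G_K}^{G_\Q}\mathbf 1$, and the trivial constituent accounts for one.

Now let $K$ be arbitrary. By \eqref{eqembed} we have $\dim M_f(K)\leq d$, so each $\Log_f$ is injective or fails to be surjective. Among $d^2+d$ forms, either more than $d^2$ have the first property, or at least $d$ have the second. In both cases Proposition \ref{propcrit} shows that $X(K\otimes\Q_p)_2$ is not Zariski dense. Under (T), all the $\Log_f$ are injective by part 2 of Corollary \ref{corinj}, and the set is finite. This proves part 3.

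Finally, let $K$ be quadratic with character $\chi$, and let $X=X_0^+(N)$ with $N$ large. The cusp is a rational point. For each of the five forms $f$ of Theorem \ref{thmanalytic}, apply the theorem of Gross--Zagier and Kolyvagin--Logachev to $f$ and to $f\otimes\chi$. It shows that each of the characters $\mathbf 1$ and $\chi$ occurs at most once in $M_f(K)$. So $\Log_f$ is injective by Corollary \ref{corinj}. As $5>d^2$, Proposition \ref{propcrit} gives part 2.\qed

\end{document}
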